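\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\renewcommand \a{\alpha}
\renewcommand \b{\beta}
\newcommand \br{\mathbb{R}}
\newcommand \SO{\mathrm{SO}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \SU{\mathrm{SU}}
\newcommand \SL{\mathrm{SL}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \Ad{\operatorname{Ad}}
\newcommand \ad{\operatorname{ad}}
\newcommand \sK{\mathsf{K}}
\newcommand \sD{\mathsf{D}}
\newcommand \g{\mathfrak g}
\newcommand \m{\mathfrak m}
\newcommand \tg{\mathfrak t}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Quadratic Killing tensors on compact Lie groups]{An elementary proof that quadratic Killing tensors on compact Lie groups are decomposable}
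\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Killing tensor field is called \emph{decomposable} if it is a polynomial in Killing vector fields. Matveev, Nguyen and Nikolayevsky showed, by induction and computer calculation, that quadratic Killing tensor fields on $\SO(n)$, $\Spin(n)$, $\SU(n)$ and $\Sp(n)$ with a bi-invariant metric are decomposable. Jentsch extended this to all ranks and all compact semisimple groups by means of algebraic geometry. We give a short, self-contained proof of the quadratic theorem which treats all compact connected Lie groups at once. It uses only maximal tori, the root decomposition and calculus.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Each infinitesimal isometry of a Riemannian manifold gives a conserved quantity of the geodesic flow which is linear in the velocity, and products of these give conserved quantities of higher degree. When the isometry group is large, one may hope that every conserved quantity polynomial in the velocity is obtained in this way.

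A symmetric covariant tensor field of rank $d$ on a Riemannian manifold $M$ can be viewed as a function on $TM$ whose restriction to each tangent space is a form of degree $d$. It is a \emph{Killing tensor field} if this function is constant along the geodesic flow. For $d=1$ these are the functions $\xi \mapsto \<V,\xi\>$, where $V$ is a Killing vector field. Polynomials in such functions are called \emph{decomposable}.

In constant curvature there are no other Killing tensor fields~\cite{Tho,Tak}, and \cite[Question~3.9]{BMMT} asks if this remains so for all symmetric spaces. It does not: there are quadratic counterexamples on $\mathbb{H}P^n$, $n \ge 3$, and on $\mathbb{O}P^2$~\cite{MN1}, and also on $\mathrm{E}_6/\mathrm{F}_4$~\cite{EL}. For compact groups, however, the following holds.

\begin{theorem} \label{t:main}
Let $G$ be a compact connected Lie group with a bi-invariant metric, for example, $\SO(n)$, $\Spin(n)$, $\SU(n)$ or $\Sp(n)$. Then every quadratic Killing tensor field on $G$ is a quadratic form in the left-invariant and the right-invariant vector fields, and in particular, is decomposable.
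\end{theorem}

For the classical groups, this is the main theorem of Matveev, Nguyen and Nikolayevsky~\cite{MNN}. They argue by induction on $n$, and settle the six initial cases by computer; the largest linear systems have tens of thousands of unknowns. More recently, Jentsch~\cite[Theorem~4.2]{Jen} proved a stronger result: on a compact semisimple group, Killing tensor fields of every rank are decomposable. His argument takes place on the variety $\g_{\mathbb C} \times_{\g_{\mathbb C}/\!/G_{\mathbb C}} \g_{\mathbb C}$. It relies on Kostant's theorems on the adjoint quotient~\cite{Kos}, the smoothness of the regular centraliser scheme, faithfully flat descent and the depth of Cohen--Macaulay rings.

The contribution of this paper is an elementary proof of Theorem~\ref{t:main}. It is confined to rank two tensors, but it needs no invariant theory, algebraic geometry, classification or computer. From Lie theory we use only the textbook properties of maximal tori and roots recalled in Section~\ref{s:prel}.

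The proof goes as follows. Proposition~\ref{p:reduction} reduces the theorem to showing that a biquadratic form $K(X,P)$ on the Lie algebra, which does not change when an element commuting with $P$ is added to $X$, is a quadratic form in $[X,P]$. For $P$ in a fixed Cartan subalgebra this is almost immediate (Subsection~\ref{ss:cartan}). The identity $K(X,P+sX)=K(X,P)$ then allows us to move the Cartan subalgebra while keeping both $[X,P]$ and $K$ fixed. This gives one vector field for each positive root, and these fields and their commutators supply enough directions to show that $K$ is locally a function of $[X,P]$ (Subsection~\ref{ss:fibres}). Finally, that function has zero third derivative (Subsection~\ref{ss:quadratic}).

Several ideas are borrowed, although we prove everything that we use about Killing tensors. The reduction to tensor fields with zero $1$-jet at a point (the \emph{top slot} ones) and the splitting into even and odd parts come from~\cite{MN2}. Invariance along flat tori is used in~\cite{MN2,Jen}. The above condition on $K$ is that of~\cite[Lemma~3]{MNN}, and it is also the starting point of the matrix calculations in~\cite{NN} for the real Grassmannians and $\SL(n)/\SO(n)$. The change of variables in Subsection~\ref{ss:cartan}, and the inverse squares of the roots which it produces, are familiar from the construction of spin Calogero--Moser systems by reduction; see~\cite{Res,Hoc}.

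\section{Preliminaries}
\label{s:prel}

Throughout, $G$ is a compact connected Lie group with identity $e$ and Lie algebra $\g$, and $\<\cdot,\cdot\>$ is the $\Ad$-invariant inner product on $\g$ defining the metric. We abbreviate $\Ad_g X$ to $gX$. All the facts about compact groups quoted below can be found in~\cite[Chapters~IV and~V]{BtD}.

\subsection{Quadratic Killing tensor fields on compact Lie groups}
\label{ss:killing}

Identify $TG$ with $G \times \g$ by left translations. The geodesics are the curves $s \mapsto g \exp sP$, so the space $\sK$ of quadratic Killing tensor fields consists of the smooth functions $F(g,P)$ which are quadratic forms in $P$ and satisfy
\begin{equation} \label{eq:killing}
F(g \exp sP, P) = F(g,P), \qquad g \in G, \; P \in \g, \; s \in \br.
\end{equation}
The left-invariant and the right-invariant vector fields are Killing, and the corresponding linear integrals are the components of $P$ and of $gP$. Let $\sD \subset \sK$ be the space of quadratic forms in $(P,gP)$. Theorem~\ref{t:main} says that $\sD = \sK$. Both spaces are preserved by the left translations $(g,P) \mapsto (ag,P)$, and by the inversion, which is an isometry acting on $TG$ by
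\[
\sigma(g,P) = (g^{-1}, -gP).
\]

\begin{lemma} \label{l:torus}
If $F \in \sK$ and $[Y,P]=0$, then $F(g \exp Y, P) = F(g,P)$.
\end{lemma}
\begin{proof}
Choose a maximal torus $T$ whose Lie algebra $\tg$ contains $Y$ and $P$. If $H \in \tg$ is such that $\exp \br H$ is dense in $T$, then~\eqref{eq:killing} gives $F(gt,H)=F(g,H)$ for all $t \in T$. By Kronecker's theorem such $H$ are dense in $\tg$, so the same is true for $H=P$.
\end{proof}

The next fact is classical~\cite[Theorem~4.3]{Tho}.

\begin{lemma} \label{l:jet}
If $F \in \sK$ has zero $2$-jet at $e$, then $F=0$.
\end{lemma}
\begin{proof}
Write $F(g,P)=B(P,P)$, where $B=B(g)$ is a symmetric bilinear form, and let $D_X$ be the derivative along the left-invariant field $X$. By~\eqref{eq:killing}, $D_PB(P,P)=0$, and so $D_XB(P,P)=-2D_PB(X,P)$ by polarisation. Modulo derivatives of $B$ of order at most two, we obtain
\[
D_X^3B(P,P) \equiv -2D_XD_PD_XB(X,P) = D_XD_P^2B(X,X) \equiv D_P^2D_XB(X,X)=0.
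\]
Hence all third derivatives of $B$ are linear combinations of lower ones, and the $2$-jet of $B$ satisfies a homogeneous linear ODE along every curve.
\end{proof}

Call a polynomial $K(X,P)$ on $\g \times \g$ \emph{admissible} if it is a quadratic form in each of $X$ and $P$, and
\begin{equation} \label{eq:adm}
K(X+Y,P)=K(X,P) \qquad \text{whenever } [Y,P]=0.
\end{equation}

\begin{proposition} \label{p:reduction}
Suppose that every admissible $K$ can be written as $K(X,P)=Q([X,P])$ for a quadratic form $Q$ on $\g$. Then $\sK=\sD$.
\end{proposition}
\begin{proof}
We first show that every $F \in \sK$ with $F \circ \sigma = F$ lies in $\sD$. Subtracting the $\sigma$-invariant element $\frac14 F(e,P+gP)$ of $\sD$, we can assume that $F(e,\cdot)=0$. The term linear in $X$ in the Taylor expansion of $F(\exp X,P)$ then changes sign under $\sigma$, and so is zero. Thus
\[
F(\exp X,P)=K(X,P)+O(\|X\|^3),
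\]
where $K$ is a quadratic form in each argument. If $[Y,P]=0$, then $F(\exp sX \exp sY,P)=F(\exp sX,P)$ by Lemma~\ref{l:torus}, and comparing the coefficients of $s^2$ we get~\eqref{eq:adm}. So $K(X,P)=Q([X,P])$. Since $(\exp X)P-P=[X,P]+O(\|X\|^2)$, the element $F(g,P)-Q(gP-P)$ of $\sK$ has zero $2$-jet at $e$. By Lemma~\ref{l:jet} it vanishes, so $F \in \sD$.

Now let $\sD^\perp$ be the orthogonal complement to the finite-dimensional subspace $\sD \subset \sK$, relative to the $L^2$ inner product of tensor fields. It is preserved by $\sigma$ and by the left translations. For $F \in \sD^\perp$ we therefore have $F + F \circ \sigma \in \sD^\perp \cap \sD = 0$, which at $g=e$ reads $2F(e,P)=0$. Applying this to all left translates of $F$ we get $F=0$.
\end{proof}

\subsection{The root decomposition}
\label{ss:roots}

In this subsection, $\g$ is semisimple. Fix a maximal torus $T$ with Lie algebra $\tg$ of dimension $r$, and a system of positive roots. There are $N$ positive roots, pairwise non-proportional, of which $r$ are simple. We have an orthogonal decomposition
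\[
\g = \tg \oplus \m, \qquad \m = \bigoplus\nolimits_{\a>0} \m_\a, \qquad \dim \m_\a = 2,
\]
and a complex structure $J$ on $\m$ preserving each $\m_\a$, such that
\[
[H,v]=\sum\nolimits_{\a>0} \a(H) Jv_\a, \qquad H \in \tg, \; v \in \m.
\]
Here and below, the subscript $\a$ on a vector denotes its $\m_\a$-component. An element $H \in \tg$ is \emph{regular} if no root vanishes on it; then $\ad_H$ is invertible on $\m$.

For distinct positive roots $\a,\b$ we have $[\m_\a,\m_\b] \subset \m_{\a+\b} \oplus \m_{\a-\b}$, where $\m_{-\lambda}=\m_\lambda$, and $\m_\lambda=0$ if $\lambda$ is not a root. If $\gamma=\a+\b$ is a root, then $[v_\a,v_\b]_\gamma \ne 0$ for all nonzero $v_\a, v_\b$; this is the real form of the relation $[\g_\a,\g_\b]=\g_\gamma$ for the complex root spaces. Every positive root which is not simple is such a sum.

\begin{lemma} \label{l:submersion}
Let $v^0 \in \m$ be such that $v^0_\a \ne 0$ for all $\a>0$. Then the map $G \times \m \times \m \to \g \times \g$ given by $(g,v,w) \mapsto (gv,gw)$ is a submersion at $(e,v^0,Jv^0)$. Consequently, the map
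\[
\pi: G \times \m \to \g, \qquad \pi(g,v)=gv,
\]
is a submersion at $(e,v^0)$.
\end{lemma}
\begin{proof}
The image of the differential is spanned by $\m \times \m$ and the pairs $([A,v^0],[A,Jv^0])$, $A \in \g$. A vector orthogonal to it is a pair $(H,H') \in \tg \times \tg$ with $[H,v^0]+[H',Jv^0]=0$, that is, with $\a(H)Jv^0_\a-\a(H')v^0_\a=0$ for all $\a>0$. Then all the roots vanish on $H$ and on $H'$, so $H=H'=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Let $K$ be admissible. By Proposition~\ref{p:reduction}, it is enough to find a quadratic form $Q$ with $K(X,P)=Q([X,P])$.

Write $K(X,P)=k(X,X,P,P)$, where $k$ is multilinear and symmetric in its first two and in its last two arguments. Condition~\eqref{eq:adm} gives
\begin{equation} \label{eq:k}
k(X,Y,P,P)=0 \qquad \text{whenever } [Y,P]=0.
\end{equation}
In particular, $k(X,P,P,P)=0$. Differentiating this by $P$ in the direction $X$ we get $K(X,P)=-2k(X,P,X,P)$, and therefore
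\begin{equation} \label{eq:sym}
K(X,P)=K(P,X).
\end{equation}
By~\eqref{eq:adm} and~\eqref{eq:sym}, adding a central element to either argument does not change $K$. So we can replace $G$ by its commutator subgroup and assume that $\g$ is semisimple. We use the notation of Subsection~\ref{ss:roots}.

\subsection{Restriction to a Cartan subalgebra}
\label{ss:cartan}

\begin{lemma} \label{l:f}
There is a real analytic function $f(g,v)$ on $G \times \m$, which is a quadratic form in $v$, such that
\begin{equation} \label{eq:f}
K(gX,gH)=f(g,[H,X]), \qquad g \in G, \; X \in \g, \; H \in \tg.
\end{equation}
\end{lemma}
\begin{proof}
First let $g=e$. For $X_\a \in \m_\a$ and $Y_\b \in \m_\b$, the quadratic form $H \mapsto k(X_\a,Y_\b,H,H)$ on $\tg$ is a multiple of $\a(H)\b(H)$. Indeed, if $\a \ne \b$, it vanishes on the distinct hyperplanes $\ker \a$ and $\ker \b$ by~\eqref{eq:k}. If $\a=\b$, we can assume by polarisation that $Y_\a=X_\a$. Then by~\eqref{eq:sym} the form equals $K(H,X_\a)$, which by~\eqref{eq:adm} depends only on $H$ modulo $\ker \a$.

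Hence $k(X_\a,Y_\b,H,H)=\a(H)\b(H)\,c(X_\a,Y_\b)$ for a bilinear form $c$ on $\m$. As $K(X,H)$ does not depend on the $\tg$-component of $X$, we obtain
\[
K(X,H)=\sum\nolimits_{\a,\b>0} c\big(\a(H)X_\a,\b(H)X_\b\big)=c\big(J[H,X],J[H,X]\big),
\]
which defines $f(e,\cdot)$. For arbitrary $g$, apply the same argument to the admissible polynomial $(X,P) \mapsto K(gX,gP)$. The function $f$ is analytic because $f(g,v)=K(g \ad_H^{-1}v,gH)$ for a fixed regular $H$.
\end{proof}

Every element of $\g$ has the form $gH$, so by~\eqref{eq:f} it remains to prove that $f(g,v)=Q(gv)$ for a quadratic form $Q$ on $\g$.

\subsection{Constancy along the fibres}
\label{ss:fibres}

We write tangent vectors to $G \times \m$ at $(g,v)$ as pairs $(A,w) \in \g \times \m$, using left translations on $G$. Then $d\pi(A,w)=g([A,v]+w)$. Therefore the vector fields
\[
\zeta_H=(H,[v,H]), \quad H \in \tg, \qquad \text{and} \qquad \xi_\a=(v_\a,[v,v_\a]), \quad \a>0,
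\]
on $G \times \m$ lie in $\ker d\pi$. Note that $[v,v_\a]=\sum_{\b \ne \a}[v_\b,v_\a]$ does belong to $\m$.

\begin{lemma} \label{l:fields}
We have $\zeta_H f=0$ for all $H \in \tg$, and $\xi_\a f=0$ for all $\a>0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:f}, $f(gt,t^{-1}v)=f(g,v)$ for $t \in T$, which proves the first claim. For the second one, fix $(g,v)$, take a regular $H \in \tg$, and put
\[
A=\sum\nolimits_{\a>0} \a(H)^{-2}v_\a, \qquad X=[A,H], \qquad a_s=\exp sA.
\]
Then $[H,X]=-\ad_H^2A=v$, and $[H,[A,X]]=[A,v]$ by the Jacobi identity. So the curve $s \mapsto (ga_s,[H,a_s^{-1}X])$ in $G \times \m$ starts at $(g,v)$ with velocity
\[
(A,[v,A])=\sum\nolimits_{\a>0} \a(H)^{-2}\xi_\a.
\]
By~\eqref{eq:f}, the value of $f$ along this curve is
\[
K(gX,ga_sH)=K(gX,gH+s\,gX)+O(s^2)=K(gX,gH)+O(s^2),
\]
where the last equality follows from~\eqref{eq:adm} and~\eqref{eq:sym}. Thus
\[
\sum\nolimits_{\a>0} \a(H)^{-2}\,(\xi_\a f)(g,v)=0
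\]
for all regular $H$. The functions $\a^{-2}$ have their poles on distinct hyperplanes and so are linearly independent. Hence each $\xi_\a f$ is zero.
\end{proof}

For each non-simple positive root $\gamma$, fix positive roots $\a,\b$ with $\gamma=\a+\b$, and let $\eta_\gamma=\xi_\a\xi_\b-\xi_\b\xi_\a$ be the commutator of the corresponding vector fields. As $\xi_\a$ and $\xi_\b$ annihilate both $\pi$ and $f$, so does $\eta_\gamma$. Its first component equals
\[
[v_\a,v_\b]+[v,v_\a]_\b-[v,v_\b]_\a,
\]
which is $[v_\a,v_\b]_\gamma$ plus terms from the spaces $\m_\delta$ with $\delta>0$ of smaller height than $\gamma$.

Choosing the components in order of increasing height, we can find $v^0 \in \m$ such that all $v^0_\a$ are nonzero, and for each non-simple $\gamma$, the vectors $v^0_\gamma$ and $[v^0_\a,v^0_\b]_\gamma$ form a basis for $\m_\gamma$. Consider the fields $\zeta_H$, with $H$ in a basis for $\tg$, and all the fields $\xi_\a$ and $\eta_\gamma$. At $(e,v^0)$ their first components are triangular with respect to height, and so are linearly independent. The number of these fields is
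\[
r+N+(N-r)=2N=\dim \m.
\]
On the other hand, by Lemma~\ref{l:submersion}, $\pi$ is a submersion near $(e,v^0)$, with fibres of dimension $\dim \m$. So our fields span $\ker d\pi$ near that point. They all annihilate $f$, and hence there is a smooth function $q$, defined near $v^0$ in $\g$, such that
\begin{equation} \label{eq:q}
f(g,v)=q(gv)
\end{equation}
for all $(g,v)$ in a neighbourhood $U$ of $(e,v^0)$.

\subsection{The quadratic form}
\label{ss:quadratic}

For $(g,v) \in U$, $w \in \m$ and small $s$, the function $q(gv+s\,gw)=f(g,v+sw)$ is a polynomial of degree at most two in $s$. So the third differential of $q$ satisfies $d^3q_u(z,z,z)=0$ for $(u,z)=(gv,gw)$. By Lemma~\ref{l:submersion}, these pairs $(u,z)$ cover a neighbourhood of $(v^0,Jv^0)$ in $\g \times \g$. A cubic form which vanishes on an open set is zero, so $d^3q=0$ near $v^0$.

Therefore $q$ coincides near $v^0$ with a polynomial on $\g$ of degree at most two. By analyticity, \eqref{eq:q} holds for this polynomial on the whole of the connected manifold $G \times \m$. Since $f$ is a quadratic form in $v$, we get $f(g,v)=Q(gv)$, where $Q$ is the quadratic part of the polynomial. Now~\eqref{eq:f} gives $K(X,P)=Q([X,P])$ for all $X,P \in \g$, and Theorem~\ref{t:main} follows from Proposition~\ref{p:reduction}. \qed

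\end{document}
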